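\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\def\O{\Omega}
\def\Ob{\overline{\Omega}}
\def\Os{\Omega^*}
\def\Osb{\overline{\Omega^*}}
\def\R{\mathbb{R}}
\def\e{\epsilon}
\def\a{\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Parabolic optimal transport for non-MTW costs]{The parabolic optimal transport problem for non-MTW costs: arbitrary initial data and sharp perturbation results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_0$ be a cost satisfying the weak Ma--Trudinger--Wang condition on a pair of uniformly $c_0$-convex domains. Abedin and Kitagawa showed that for $c$ close to $c_0$ in $C^4$, there is an initial datum from which the parabolic optimal transport flow exists for all time and converges. We prove that closeness in $C^{2,\a}$ suffices for any $\a>0$, and we treat all initial data. Every solution is classical after a fixed time and converges exponentially, and solutions from a given bounded family of regular data are classical for all time. Both statements are sharp. The theorem is false for $C^2$ perturbations, and whenever the weak Ma--Trudinger--Wang condition fails, some smooth datum produces a discontinuous transport map in finite time. The proof rests on a global weak flow, which we construct for \emph{every} bi-twisted nondegenerate cost and which always converges exponentially to a Kantorovich potential.
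\end{abstract}

\maketitle

\section{Introduction}

A smooth Kantorovich potential solves a Monge--Amp\`ere type equation with the second boundary condition. One may try to find it as the long-time limit of the corresponding parabolic equation, stated as \eqref{PDE} below. This succeeds under conditions of Ma--Trudinger--Wang (MTW) type \cite{MTW}. It was carried out on closed manifolds by Kim, Streets and Warren \cite{KSW} and on domains by Kitagawa \cite{Kit}, with an exponential rate on domains in \cite{AK20}.

Abedin and Kitagawa \cite[Theorem 1.1]{AK21} went beyond the MTW class. They proved that if $c$ is close in $C^4$ to a weak MTW cost, then \emph{some} initial datum gives a global classical solution, which converges. One would like to know what happens to the other initial data, how many derivatives of the cost have to be close, and what survives for a cost far from the MTW class. We answer these three questions.

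Terminology is fixed in Section \ref{sec:prelim}. Briefly, a potential is \emph{admissible} if it is $C^2$ up to the boundary and induces a diffeomorphism $\Ob\to\Osb$. We write $u^\infty$ for the Kantorovich potential, which is unique up to a constant.

\begin{Theorem}\label{thm:main}
Let $\a\in(0,1)$, and let $\rho,\rho^*$ be smooth positive probability densities on the closures of smooth bounded domains $\O,\Os\subset\R^n$. Let $c_0\in C^{4,\a}(\Ob\times\Osb)$ satisfy \eqref{twist} and \eqref{A3}, and let the domains be uniformly $c_0$-convex with respect to each other. There are $\hat R,t_*,C,\kappa>0$ such that the following hold whenever $\|c-c_0\|_{C^{2,\a}(\Ob\times\Osb)}\le\hat R$.
\begin{enumerate}[(i)]
\item The potential $u^\infty$ for $c$ is admissible and lies in $C^{2,\a}(\Ob)$. For \emph{every} $c$-convex initial datum, the solution $u$ given by Theorem \ref{thm:weak} is classical on $[t_*,\infty)$. For a suitable choice of the constant in $u^\infty$,
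\[
\|u(\cdot,t)-u^\infty\|_{C^2(\Ob)}\le Ce^{-\kappa t}\qquad(t\ge t_*).
\]
\item For each $M$ there is $\hat R_M\in(0,\hat R]$ with this property. If $\|c-c_0\|_{C^{2,\a}}\le\hat R_M$, then every admissible datum $u_0$ with $\|u_0\|_{C^{2,\a}(\Ob)}\le M$ and $D^2u_0-A(x,\nabla u_0)\ge M^{-1}I$ gives a classical solution on $[0,\infty)$.
\end{enumerate}
\end{Theorem}

The next theorem involves no MTW condition, no smallness and no convexity of the domains.

\begin{Theorem}\label{thm:weak}
Let $\O,\Os$ be smooth bounded domains, let $\rho,\rho^*$ be probability densities bounded away from $0$ and $\infty$, and let $c\in C^2(\Ob\times\Osb)$ satisfy \eqref{twist}.
\begin{enumerate}[(i)]
\item Every $c$-convex datum with bounded velocity has a unique weak solution on $[0,\infty)$. For any two solutions, $\max_{\Ob}(u_1-u_2)$ is nonincreasing in time. The flow extends uniquely, by continuity in the uniform norm, to all $c$-convex data.
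\item Every solution satisfies $\|u(\cdot,t)-u^\infty\|_{C(\Ob)}\le Ce^{-\kappa t}$, for a suitable choice of the constant in $u^\infty$. Here $C,\kappa>0$ depend only on the domains, the density bounds and $\|c\|_{C^2}$.
\item If $c\in C^{2,\a}$, $\rho,\rho^*\in C^\a$ and $u^\infty$ is admissible, then the conclusion of Theorem \ref{thm:main}(i) holds for all costs in a $C^{2,\a}$ neighborhood of $c$.
\end{enumerate}
\end{Theorem}

In Theorem \ref{thm:main} one cannot take $t_*=0$, choose $\hat R_M$ independent of $M$, or take $\a=0$.

\begin{Theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item Let $c,\rho,\rho^*$ be smooth, with $\rho,\rho^*$ positive and $c$ satisfying \eqref{twist}. Let $\O,\Os$ be smooth and uniformly $c$-convex with respect to each other. If \eqref{A3} fails, then there are arbitrarily small $t>0$ and smooth admissible data for which $u(\cdot,t)$ is not differentiable at some point of $\O$. Hence every smooth admissible datum has a global classical solution if and only if \eqref{A3} holds.
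\item Let $\O=\Os$ be the unit disc in $\R^2$, with uniform densities. There are smooth costs, arbitrarily close to $-x\cdot y$ in $C^2$, for which $u^\infty$ is not differentiable at some point of $\O$. For these costs no solution converges in $C^1$.
\end{enumerate}
\end{Theorem}

\subsection{A Key Example}
Let $\O,\Os$ be smooth and uniformly convex with disjoint closures, fix smooth positive densities, and take $c=|x-y|^p/p$. If $p\ne2$ is close to $2$, the domains are uniformly $c$-convex and \eqref{A3} fails \cite[Section 8]{TW}. Both Theorem \ref{thm:main} and Theorem \ref{thm:sharp}(i) apply. Thus some smooth initial transport maps tear under the flow. Yet every solution is classical again by a time $t_*$ independent of $p$ and of the datum, and then converges exponentially in $C^2$.

\subsection{Remarks on the main theorem and proof strategy}
Part (i) of Theorem \ref{thm:main}, applied with any other smooth source density, supplies data to which part (ii) applies. These data are $C^{4,\a}$ if $c$ is, by Schauder theory. So we recover the existence and convergence statement of \cite{AK21}. In two respects the method of \cite{AK21} gives more. Its threshold is controlled by a list of structural quantities, whereas ours come from compactness. Its second derivative estimate also uses only a $C^2$ bound on the datum.

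Pogorelov-type estimates need four derivatives of the cost, and we use them only through the known results for $c_0$. Our main tool is that the $c$-transform of a solution solves the same problem with the two domains exchanged. Concavity of $\log\det$ gives one-sided inequalities for a solution, and the same inequalities for its transform supply the other side. This yields existence and uniqueness of weak solutions. It also yields a short proof of $\e$-regularity up to the boundary, without a Harnack inequality.

\subsection{Comments on related literature}

\subsubsection{Elliptic perturbation results}
Regularity for costs near the quadratic cost or near an MTW cost was studied in \cite{CGN,War,CF15,CF16}. Elliptic $\e$-regularity theorems are due to De Philippis and Figalli \cite{DF} and to Otto, Prod'homme and Ried \cite{OPR} in the interior, and to Chen and Figalli \cite{CF15} and Miura and Otto \cite{MO} at the boundary. The principle that $\e$-regularity makes smoothness an open condition comes from \cite{CF15,CF16}, and we claim no novelty for it in the stationary case. In \cite{CF15} the cost is $C^3$ and its smallness is measured in $C^2$. Theorem \ref{thm:sharp}(ii) shows that the threshold in such statements must be allowed to depend on more than the $C^2$ norm of the cost. Our iteration follows the improvement of flatness scheme of Savin \cite{Sav} and Y.~Wang \cite{Wan}, with a different compactness step.

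\subsubsection{The flow without the MTW condition}
Berman \cite{Ber} obtained the flow on closed manifolds as a limit of the Sinkhorn algorithm. He discusses singularity formation and the problem of defining weak solutions without MTW assumptions, and proposes a limit of Sinkhorn iterates as a candidate. We construct weak solutions on domains and do not identify them with that limit. The recent long-time existence theorem of Bhattacharya, Warren and Weser \cite{BWW} assumes positive cross-curvature.

Theorem \ref{thm:sharp}(i) is a parabolic counterpart of Loeper's theorem \cite{Loe}, and its last step is modeled on his obstruction. Loeper chooses the densities. Here they are given, and the optimal map between them may be smooth.

\subsubsection{Strong convexity}
Lemma \ref{lem:var} is a version of the variance inequalities of Delalande and M\'erigot \cite{DM}. Its proof, by the Pr\'ekopa--Leindler inequality and gluing, uses ideas from \cite{Del,LM,KLM}.

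\subsection{Outline of the paper}
Section \ref{sec:prelim} contains definitions and known results. Weak solutions are constructed in Section \ref{sec:weak}, and their regularity is studied in Section \ref{sec:reg}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:sing} and Appendix \ref{app} prove the two parts of Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Setup}
Throughout, $n\ge2$, and $\O,\Os$ are bounded, connected and smooth. The probability densities $\rho,\rho^*$ are bounded away from $0$ and $\infty$, and we identify a density with its measure. We write $b=-c$ and always assume that $c\in C^2(\Ob\times\Osb)$ and
\begin{equation}\label{twist}\tag{Twist}
y\mapsto b_x(x,y)\ \text{ and }\ x\mapsto b_y(x,y)\ \text{ are injective},\qquad\det b_{xy}\ne0 .
\end{equation}
By compactness these maps are uniformly bi-Lipschitz, so \eqref{twist} persists under small $C^2$ perturbations. For $p=b_x(x,y)$ set
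\[
A(x,p)=b_{xx}(x,y),\qquad B(x,p)=|\det b_{xy}(x,y)|\,\rho(x)/\rho^*(y).
\]
For $c\in C^4$, the weak MTW condition is
\begin{equation}\label{A3}\tag{weak-MTW}
D^2_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge0\quad\text{whenever }\xi\perp\eta .
\end{equation}
Let $d$ be a smooth defining function of $\O$, negative in $\O$, with $\nabla d$ equal to the outer unit normal $\nu$ on $\partial\O$. The domains are \emph{uniformly $c$-convex with respect to each other} if all the sets $b_x(x,\Osb)$ and $b_y(\Ob,y)$ are convex, if for some $\delta_0>0$
\begin{equation}\label{conv}
\big(D^2d-d_k\,D_{p_k}A(x,p)\big)\xi\cdot\xi\ge\delta_0|\xi|^2\qquad(x\in\partial\O,\ \xi\perp\nu,\ p\in b_x(x,\Osb)),
\end{equation}
and if the same inequality holds with the domains exchanged.

For $\phi\in C(\Ob)$ let $\phi^c(y)=\max_{\Ob}(b(\cdot,y)-\phi)$, and likewise for functions on $\Osb$. We call $\phi$ \emph{$c$-convex} if $\phi^{cc}=\phi$. Then $\phi$ and $\phi^c$ are Lipschitz and semiconvex, with constants depending only on $\|c\|_{C^2}$ and the domains.

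Points $x\in\Ob$ and $y\in\Osb$ are \emph{partners} if $\phi(x)+\phi^c(y)=b(x,y)$. Every point has a partner. If $\phi$ is differentiable at $x\in\O$, then the partner $T_\phi(x)$ is unique and $b_x(x,T_\phi(x))=\nabla\phi(x)$. In the same way almost every $y$ has a unique partner $S_\phi(y)$. Put
\[
\mu_\phi=(S_\phi)_\#\rho^*,\qquad\mu_\phi^*=(T_\phi)_\#\rho .
\]
If $\mu_\phi=e^\theta\rho$, we call $\theta$ the \emph{velocity} of $\phi$. We use the following standard facts; see \cite[Chapters 5 and 10--12]{Vil} and \cite[Section 2]{DF}.

\begin{enumerate}[(F1)]
\item Every probability measure on $\Ob$ equals $\mu_\phi$ for a $c$-convex $\phi$. This $\phi$ is unique up to a constant, since $\nabla\phi^c$ is determined a.e.\ in the connected set $\Os$. The potential $u^\infty$ is defined by $\mu_{u^\infty}=\rho$.
\item Let $c_k\to c$ in $C^2$, and let $c_k$-convex functions $\phi_k$ converge uniformly to $\phi$. Then $\phi$ is $c$-convex, the transforms converge uniformly, and limits of partners are partners. Consequently $\mu_{\phi_k}\rightharpoonup\mu_\phi$ and $\mu^*_{\phi_k}\rightharpoonup\mu^*_\phi$.
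\item Suppose $\phi$ has bounded velocity $\theta$. Then $T_\phi$ and $S_\phi$ preserve null sets and are a.e.\ inverse to each other, and $\mu_\phi^*=e^{-\theta\circ S_\phi}\rho^*$. With $D^2\phi$ the Alexandrov Hessian, almost everywhere
\[
W_\phi:=D^2\phi-A(x,\nabla\phi)\ge0,\qquad\theta=\log\det W_\phi-\log B(x,\nabla\phi).
\]
\end{enumerate}
By (F1) and (F2), functions with bounded velocity are uniformly dense among $c$-convex functions.

A $c$-convex $\phi\in C^2(\Ob)$ is \emph{admissible} if its set of partners is the graph of a $C^1$ diffeomorphism $T_\phi:\Ob\to\Osb$. In that case $W_\phi=b_{xy}DT_\phi>0$. The next lemma shows that, for a $c$-convex target, this agrees with the condition on initial data in \cite{Kit,AK21}.

\begin{Lemma}\label{lem:adm}
Assume the sets $b_x(x,\Osb)$ are convex. Let $\phi\in C^2(\Ob)$ and $T:\Ob\to\Osb$ satisfy $b_x(x,T(x))=\nabla\phi(x)$, $W_\phi>0$ and $T(\partial\O)\subset\partial\Os$. Then $\phi$ is admissible.
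\end{Lemma}

\begin{proof}
The matrix $DT=b_{xy}^{-1}W_\phi$ is invertible, so $T(\O)\subset\Os$ and $T$ is a local diffeomorphism of compact manifolds with boundary. It is therefore a covering of $\Osb$, which is homeomorphic to a convex body. Hence $T$ is a diffeomorphism.

Fix $y$ and let $x$ minimize $\phi-b(\cdot,y)$. It suffices to show that $T(x)=y$, which is clear if $x\in\O$. If $x\in\partial\O$, then $b_x(x,y)=\nabla\phi(x)+\ell\nu$ with $\ell\ge0$. Let $\nu^*$ be the outer normal of $\Os$ at $T(x)$. Then $\mathbf n=b_{xy}^{-T}\nu^*$ is an outer normal of the convex set $b_x(x,\Osb)$ at $\nabla\phi(x)$. Since $W_\phi\mathbf n=DT^T\nu^*$ is a positive multiple of $\nu$, we have $\mathbf n\cdot\nu>0$. This forces $\ell=0$.
\end{proof}

\subsection{The Parabolic Optimal Transport Problem}
We write $u(t)=u(\cdot,t)$ and $v(t)=u(t)^c$. A dot denotes $\partial_t$, and $T,S$ are the maps associated with $u(t)$. The problem is
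\begin{equation}\label{PDE}\tag{Par OT}
\begin{cases}
\dot u=\log\det\big(D^2u-A(x,\nabla u)\big)-\log B(x,\nabla u)&\text{in }\O,\\
T(\partial\O)\subset\partial\Os,\qquad u(0)=u_0 .
\end{cases}
\end{equation}

\begin{Definition}
A \emph{classical solution} is a solution of class $C^2_xC^1_t$, up to the boundary, with admissible time slices. A \emph{weak solution} is a function $u$, Lipschitz on bounded time intervals and with $c$-convex time slices, such that
\[
\mu_{u(t)}=e^{\dot u(t)}\rho\qquad\text{for a.e. }t .
\]
\end{Definition}

Classical solutions are weak solutions, by the change of variables formula. The MTW condition enters our positive results only through the following theorem, which we have rephrased using Lemma \ref{lem:adm}.

\begin{Theorem}[{\cite{TW}; \cite[Theorem 3.1 and Section 5]{Kit}}]\label{thm:known}
Let $\O,\Os,\rho,\rho^*,c_0$ be as in Theorem \ref{thm:main}. Then the Kantorovich potential for $c_0$ is admissible, and every $c_0$-admissible datum in $C^{2,\a}(\Ob)$ has a classical solution on $[0,\infty)$.
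\end{Theorem}

\section{Construction of Weak Solutions}\label{sec:weak}

This section proves parts (i) and (ii) of Theorem \ref{thm:weak}.

\begin{Lemma}\label{lem:dual}
Let $u$ be Lipschitz, with $c$-convex slices of uniformly bounded velocity. Then $v$ is Lipschitz and $\dot v\circ T=-\dot u$ a.e. Moreover, $u$ is a weak solution if and only if
\begin{equation}\label{two}
e^{\dot u}\rho\le\mu_{u(t)}\quad\text{and}\quad e^{\dot v}\rho^*\le\mu^*_{u(t)}\qquad\text{for a.e. }t .
\end{equation}
In that case both are equalities.
\end{Lemma}

\begin{proof}
The $c$-transform is a contraction in the uniform norm, so $v$ is Lipschitz. If $x,y$ are partners at time $t$, then $u(x,\cdot)+v(y,\cdot)$ has a minimum at $t$. Since $T$ and $S$ preserve null sets, this gives $\dot v\circ T=-\dot u$ a.e. If $\theta$ is the velocity of $u(t)$, then by (F3) the inequalities \eqref{two} say that $\dot u\le\theta$ and $-\dot u\le-\theta$.
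\end{proof}

\begin{Proposition}\label{prop:exist}
If the velocity of $u_0$ is bounded in absolute value by $K$, there is a weak solution on $[0,\infty)$ with datum $u_0$ and $|\dot u|\le K$. Furthermore, if $c_k\to c$ in $C^2$, a uniform limit of weak solutions $u_k$ for $c_k$ with $|\dot u_k|\le K$ is a weak solution for $c$.
\end{Proposition}

\begin{proof}
Fix $h>0$ and put $\phi_0=u_0$. Given $\phi_j$, minimize
\[
\int\phi^c\rho^*+h\int e^{(\phi-\phi_j)/h}\rho
\]
over $C(\Ob)$. Replacing $\phi$ by $\phi^{cc}\le\phi$ does not increase this functional, and it tends to $+\infty$ when large constants of either sign are added to $\phi$. So there is a $c$-convex minimizer $\phi_{j+1}$. We have $\frac d{d\e}(\phi+\e\psi)^c|_{\e=0}=-\psi\circ S_\phi$ a.e. Hence the Euler--Lagrange equation says that $\phi_{j+1}$ has velocity $\theta_{j+1}=(\phi_{j+1}-\phi_j)/h$.

Write $S_j=S_{\phi_j}$. The definition of the transform gives, almost everywhere,
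\begin{equation}\label{mono}
-\theta_{j+1}\circ S_j\le(\phi_{j+1}^c-\phi_j^c)/h\le-\theta_{j+1}\circ S_{j+1}.
\end{equation}
Suppose $|\theta_j|\le K$, and let $E=\{\theta_{j+1}>K\}$. By \eqref{mono}, $S_{j+1}(y)\in E$ implies $S_j(y)\in E$. Thus $\int_Ee^{\theta_{j+1}}\rho\le\int_Ee^{\theta_j}\rho\le e^K\rho(E)$, and the open set $E$ is empty. Similarly $\theta_{j+1}\ge-K$.

Let $u^h,v^h$ be the piecewise affine interpolants of $\phi_j,\phi_j^c$. They are uniformly Lipschitz. By \eqref{mono} and (F3), for $jh<t<(j+1)h$,
\[
e^{\dot u^h}\rho=\mu_{\phi_{j+1}},\qquad e^{\dot v^h}\rho^*\le\mu^*_{\phi_{j+1}} .
\]
Along a sequence $h\to0$ the functions converge locally uniformly and their time derivatives converge weakly. The right sides converge by (F2), so the limit has velocity bounded by $K$. Convexity of the exponential gives \eqref{two} in the limit. The last assertion follows from the same passage to the limit.
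\end{proof}

\begin{Proposition}\label{prop:comp}
If $u_1,u_2$ are weak solutions and $u_1(0)\le u_2(0)$, then $u_1\le u_2$.
\end{Proposition}

\begin{proof}
We double the time variable, in the manner of Kru\v zkov. Put
\[
m(t,s)=\max_{\Ob}\big(u_1(t)-u_2(s)\big)=\max_{\Osb}\big(v_2(s)-v_1(t)\big).
\]
Suppose $m(t_1,t_1)>0$. We may assume $t_1<t_2<t_3$, with both solutions defined on $[0,t_3]$. Let $\varphi=\e/(t_2-t)+(t-s)^2/\delta$. For small $\e$ and $\delta$, the function $m-\varphi$ attains a positive maximum over $[0,t_2)\times[0,t_3]$ at an interior point $(\bar t,\bar s)$. Add $(t-\bar t)^2+(s-\bar s)^2$ to $\varphi$, so that this point is the only maximum. Note that $\varphi_t+\varphi_s>0$ there.

For $k$ slightly less than the maximum, set
\begin{align*}
E&=\{(x,t,s):u_1(x,t)-u_2(x,s)>\varphi+k\},\\
E^*&=\{(y,t,s):v_2(y,s)-v_1(y,t)>\varphi+k\}.
\end{align*}
We measure these nonempty open sets with $\rho\,dt\,ds$ and $\rho^*dt\,ds$. If $x,y$ are partners for $u_1(t)$ and $(x,t,s)\in E$, then $(y,t,s)\in E^*$. If they are partners for $u_2(s)$, the reverse implication holds. Therefore
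\[
\int_Ee^{\dot u_1}\le|E^*|,\qquad\int_{E^*}e^{\dot v_2}\le|E| ,
\]
and Jensen's inequality gives $\avg_E\dot u_1+\avg_{E^*}\dot v_2\le0$.

On the other hand,
\[
\int_E(\dot u_1-\varphi_t)=\int\partial_t(u_1-u_2-\varphi-k)_+=0,
\]
and likewise $\int_{E^*}(\dot v_2-\varphi_s)=0$. As $k$ increases to the maximum, the projections of $E$ and $E^*$ shrink to $(\bar t,\bar s)$. We obtain $\varphi_t+\varphi_s\le0$ at that point, a contradiction.
\end{proof}

Constants may be added to solutions, and data with bounded velocity are dense. So Theorem \ref{thm:weak}(i) follows from the two propositions.

For convergence, let $J(\phi)=\int\phi\,\rho+\int\phi^c\rho^*$ and $\mathcal J(\phi)=J(\phi)-J(u^\infty)$. Constants in the rest of this section depend only on the quantities listed in Theorem \ref{thm:weak}(ii).

\begin{Lemma}\label{lem:var}
Every $c$-convex $\phi$ satisfies $\Var_\rho(\phi-u^\infty)\le C\mathcal J(\phi)$.
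\end{Lemma}

\begin{proof}
Write $\psi=u^\infty$, and put
\[
m=\big(\tfrac12(\phi^c+\psi^c)\big)^c,\qquad\Delta=\tfrac12(\phi+\psi)-m\ge0 .
\]
Testing the maximum that defines $m(x)$ with $y=T_\psi(x)$ gives $2\Delta\le\phi+\phi^c\circ T_\psi-b(\cdot,T_\psi)$. Hence $\int\Delta\,\rho\le\frac12\mathcal J(\phi)$. The bounded function $\Delta$ is unchanged when constants are added to $\phi$ or $\psi$.

Let $O\subset\O$ be a ball or half-ball in a smooth chart. In this chart choose $q=K|x|^2$ so that all the functions $b(\cdot,y)+q$ are convex. Then
\[
(m+q)\big(\tfrac{x+x'}2\big)\le\tfrac12(\phi+q)(x)+\tfrac12(\psi+q)(x')\qquad(x,x'\in O).
\]
Add constants so that $\int_Oe^{-\phi-q}=\int_Oe^{-\psi-q}=1$. The Pr\'ekopa--Leindler inequality gives $\int_Oe^{-m-q}\ge1$. Therefore
\begin{align*}
\frac12\int_O\big(e^{-(\phi+q)/2}-e^{-(\psi+q)/2}\big)^2&=1-\int_Oe^{-\frac{\phi+\psi}2-q}\\
&\le\int_Oe^{-\frac{\phi+\psi}2-q}(e^\Delta-1).
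\end{align*}
All exponents are uniformly bounded, so the variance of $\phi-\psi$ on $O$ is at most $C\int_O\Delta$. Finitely many such sets cover $\O$. Since $\O$ is connected, chaining through their overlaps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}(ii)]
By density it suffices to treat weak solutions. Put $f=e^{\dot u}$, $H^2=\int(1-\sqrt f)^2\rho$ and $\mathcal J=\mathcal J(u(t))$. By Lemma \ref{lem:dual},
\[
\dot{\mathcal J}=-\int(f-1)\log f\,\rho\le-H^2 .
\]
Let $w$ be $u(t)-u^\infty$ minus its $\rho$-mean, so that $|w|\le C$. Since $v-(u^\infty)^c\le-(u-u^\infty)\circ S$, we get
\[
\mathcal J\le\int w(1-f)\rho\le2\|w\|_{L^2(\rho)}H+\|w\|_\infty H^2\le C\sqrt{\mathcal J}H+CH^2 .
\]
Thus $\mathcal J\le CH^2\le-C\dot{\mathcal J}$. Initially $\mathcal J\le C$, so $\mathcal J$ decays exponentially. By Lemma \ref{lem:var} and the Lipschitz bound on $w$, so does $\|w\|_\infty$.

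Finally, $u^\infty$ is a stationary solution. Hence $\max(u-u^\infty)$ decreases and $\min(u-u^\infty)$ increases, and they converge exponentially to a common limit.
\end{proof}

\section{$C^{2,\a}$ Estimates}\label{sec:reg}

In this section $c\in C^{2,\a}$ and $\rho,\rho^*\in C^\a$. The problem is invariant under separate smooth changes of the variables $x$ and $y$, with the densities multiplied by the Jacobians. We use fixed finite atlases whose boundary charts turn the domains into $\{x_n>0\}$ and $\{y_n>0\}$.

To reach the initial time we allow an error term. Thus $u$ is Lipschitz with $c$-convex slices, and $\mu_{u(t)}=e^{\dot u+f}\rho$ with $f$ bounded. By Lemma \ref{lem:dual} and (F3), $\mu^*_{u(t)}=e^{\dot v-f\circ S}\rho^*$.

A \emph{frame} consists of points $x_0,y_0$, a time $t_0$, a number $a$, and matrices $L,L^*$ with $L^Tb_{xy}(x_0,y_0)L^*=I$. Given a scale $r$, put
\[
x=x_0+rLX,\quad y=y_0+rL^*Y,\quad t=t_0+r^2s,\quad\theta=\log\frac{\rho^*(y_0)|\det L^*|}{\rho(x_0)|\det L|},
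\]
and define $U(X,s)$, $V(Y,s)$ and $\beta(X,Y)$ by
\begin{align*}
r^2U&=u(x,t)-b(x,y_0)+b(x_0,y_0)-a-\theta(t-t_0),\\
r^2V&=v(y,t)-b(x_0,y)+a+\theta(t-t_0),\\
r^2\beta&=b(x,y)-b(x,y_0)-b(x_0,y)+b(x_0,y_0).
\end{align*}
Then $U+V\ge\beta$, with equality exactly at partners.

We use two kinds of frames. In an \emph{interior frame} the ball $B_4$ corresponds to subsets of $\O$ and $\Os$, and we set $D=\R^n$. In a \emph{boundary frame} $x_0$ and $y_0$ are boundary points, and $L,L^*$ preserve $D=\{X_n\ge0\}$. Let $Q_R=(B_R\cap D)\times(-R^2,0]$.

\begin{Definition}
We say that $u$ is \emph{$\eta$-flat} at scale $r$ in a frame if
\[
\big|U-\tfrac12|X|^2\big|\le\eta\quad\text{and}\quad\big|V-\tfrac12|Y|^2\big|\le\eta\quad\text{in }Q_4,
\]
and if, for $-16<s\le0$, all partners of points of $B_2\cap D$, in either variable, lie in $B_4$.
\end{Definition}

Let $\Lambda$ bound $\|c\|_{C^{2,\a}}$, the $C^\a$ norms of $\log\rho$ and $\log\rho^*$, $|L|$, $|L^*|$, and $r^{-\a}\sup_{Q_4}|f|$. Constants below depend on $n,\a,\Lambda$.

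Suppose $u$ is $\eta$-flat. With $\delta=Cr^\a$ we have $\|\beta-X\cdot Y\|_{C^2}\le\delta$ on $(B_4\cap D)^2$. By (F3) and the inequality $\log\det W\le\tr W-n$, after enlarging $C$,
\begin{equation}\label{sub}
\partial_sU\le\tr D^2U-n+\delta,\qquad\partial_sV\le\tr D^2V-n+\delta\qquad\text{a.e. in }Q_2 .
\end{equation}
If $X,Y$ are partners and one of them is in $B_2$, then $U+V=\beta$ gives
\begin{equation}\label{near}
\tfrac12|X-Y|^2\le2\eta+\delta .
\end{equation}

\begin{Lemma}\label{lem:caloric}
For each $\sigma>0$ there is $\e>0$ with the following property. If $u$ is $\eta$-flat, $\eta\le\e$ and $\delta\le\e\eta$, then there is a solution $h$ of the heat equation in $B_{3/2}\times(-\frac94,0]$ with $|h|\le1$ and
\[
\big|U-\tfrac12|X|^2-\eta h\big|\le\sigma\eta,\qquad\big|V-\tfrac12|Y|^2+\eta h\big|\le\sigma\eta\qquad\text{in }Q_1 .
\]
In a boundary frame, $h$ is even in $X_n$.
\end{Lemma}

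\begin{proof}
We consider a sequence of examples with $\e\to0$, and show that the conclusion holds along a subsequence.

In $B_2\cap D$, the function $U$ is the maximum of the functions $\beta(\cdot,Y)-V(Y)$ over $Y\in B_4\cap D$. In a boundary frame, each of these becomes convex and nondecreasing in $X_n$ after adding $\delta X_n+\delta|X|^2$. Hence $U(X',|X_n|)+\delta|X_n|$ is semiconvex in the full ball $B_2$. In that case we replace $U$ by this function, and $V$ by its analogue.

For either kind of frame, set $w=(U-\frac12|X|^2)/\eta$ and $w^*=(V-\frac12|Y|^2)/\eta$. Both are bounded by $1+C\e$. The distributional Laplacian of a semiconvex function dominates its pointwise Laplacian. So \eqref{sub} gives
\begin{equation}\label{heat}
\partial_sw\le\Delta w+\e,\qquad\partial_sw^*\le\Delta w^*+\e
\end{equation}
in the sense of distributions in $B_2\times(-4,0)$. By Caccioppoli's inequality, $\nabla w$ is bounded in $L^2(B_{3/2}\times(-\frac94,0))$.

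Next we compare $w$ with $-w^*$. The inequality $U(X)+V(X)\ge\beta(X,X)$ gives $w+w^*\ge-C\e$. For a.e.\ $X\in B_2\cap D$, with partner $Y$, we have
\[
\eta\nabla w(X)=Y-X+O(\delta),\qquad w(X)+w^*(Y)\le C\e .
\]
By \eqref{near} and the corresponding formula for $\nabla w^*$, we have $|\nabla w^*|\le C\eta^{-1/2}$ in $B_2$. Thus, a.e.\ in $Q_{3/2}$,
\[
w(X)+w^*(X)\le C\e+C\eta^{-1/2}|X-Y|\le C\e+C\sqrt\eta\,|\nabla w(X)| .
\]
So $w+w^*\to0$ in $L^2$. Along a subsequence, $w\to h$ and $w^*\to-h$ weakly-$*$ in $L^\infty$. By \eqref{heat}, $h$ solves the heat equation.

It remains to show that the convergence is uniform. Let $\mathcal K\in L^1$ be the mean value kernel of a small fixed heat ball \cite[Section 2.3]{Ev}. By \eqref{heat}, $w\le\mathcal K*w+C\e$ in $Q_1$. Also $\mathcal K*w\to\mathcal K*h=h$ uniformly there, since the translates of $\mathcal K$ form a precompact subset of $L^1$. Hence $w\le h+o(1)$, and likewise $w^*\le-h+o(1)$. Together with $w+w^*\ge-C\e$, these give the lemma.
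\end{proof}

We record how to change frames. Let $X_0,Y_0\in\overline{B_1}\cap D$, let $G$ be a symmetric matrix near $I$, and let $a_0\in\R$. By the LU decomposition,
\[
G^{-1}\beta_{XY}(X_0,Y_0)\,G=R^{-T}(R^*)^{-1},
\]
where $R,R^*=I+O(\delta)$ are upper triangular and so preserve $D$. Let $x_0',y_0'$ be the points with coordinates $X_0,Y_0$. Form a new frame from these points, the time $t_0$, the matrices $LG^{-1}R$ and $L^*GR^*$, and the number $a+b(x_0',y_0)-b(x_0,y_0)+r^2a_0$. Its variables at scale $\vartheta r$, marked by primes, satisfy
\[
X=X_0+\vartheta G^{-1}RX',\qquad Y=Y_0+\vartheta GR^*Y',\qquad s=\vartheta^2s'.
\]
Substitution in the definitions gives
\begin{equation}\label{change}
\begin{aligned}
\vartheta^2U'&=U-(X-X_0)\cdot Y_0-a_0-s\log\det G^2+O(\delta),\\
\vartheta^2V'&=V-X_0\cdot Y+a_0+s\log\det G^2+O(\delta).
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:improve}
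There are $\vartheta,\e\in(0,1)$ with the following property. Suppose $u$ is $\eta$-flat at scale $r$, with $\eta\le\e$ and $r^\a\le\e\eta$. Then $u$ is $\vartheta^\a\eta$-flat at scale $\vartheta r$ in a frame of the same kind, with the same $x_0$ and $t_0$. The matrices of the two frames differ by at most $C\eta$.
\end{Lemma}

\begin{proof}
Take $h$ from Lemma \ref{lem:caloric}. Evaluating $h$ and its derivatives at $(0,0)$, use \eqref{change} with
\[
X_0=0,\qquad Y_0=\eta\nabla h,\qquad G^2=I+\eta D^2h,\qquad a_0=\eta h .
\]
In a boundary frame $h$ is even in $X_n$. Then $Y_0\in\partial D$ and $G$ preserves $D$, so the new frame is again a boundary frame.

On $Q_{8\vartheta}$, the function $h$ differs from its parabolic Taylor polynomial of degree two by at most $C\vartheta^3$. Moreover $\log\det G^2=\eta\,\partial_sh(0,0)+O(\eta^2)$ and $G^{-2}=I-\eta D^2h(0,0)+O(\eta^2)$. So the right sides of \eqref{change} equal $\frac12|GX|^2$ and $\frac12|G^{-1}(Y-Y_0)|^2$, up to $C(\eta\vartheta^3+\eta\sigma+\eta^2+\delta)$. In the new cylinder $Q_4$, therefore,
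\[
\big|U'-\tfrac12|X'|^2\big|,\ \big|V'-\tfrac12|Y'|^2\big|\le C\eta\big(\vartheta+\vartheta^{-2}(\sigma+\e)\big).
\]
Choose $\vartheta$, then $\sigma$, then $\e$, so that this is at most $\vartheta^\a\eta$. The condition on partners follows from \eqref{near}, once $\sqrt\e$ is small compared with $\vartheta$.
\end{proof}

\begin{Proposition}\label{prop:open}
Let $c_k\to c$ in $C^{2,\a}$. Let $u_k$ be weak solutions for $c_k$ on $[0,t_2]$ that converge uniformly to a classical solution $\bar u$ for $c$, and let $0<t_1<t_2$. Then for large $k$, the $u_k$ are classical on $[t_1,t_2]$ and uniformly bounded in $C^{2+\a,1+\a/2}(\Ob\times[t_1,t_2])$. If the velocities $\theta_k$ of $u_k(0)$ are bounded in $C^\a(\Ob)$, one may take $t_1=0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the first scale.} Suppose $t_1>0$. For $\bar x\in\Ob$ and $t_0\in[t_1,t_2]$, form a frame from $\bar x$, $\bar y=T_{\bar u(t_0)}(\bar x)$ and $a=\bar u(\bar x,t_0)$. Take $L$ upper triangular, with positive diagonal and $L^TW_{\bar u(t_0)}(\bar x)L=I$, and take $L^*=DT_{\bar u(t_0)}(\bar x)L$. This is a boundary frame if $\bar x\in\partial\O$, and it has $\theta=\dot{\bar u}(\bar x,t_0)$.

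Both $\bar u$ and its transform are $C^2_xC^1_t$. So as $r\to0$ their rescalings tend to $\frac12|X|^2$ and $\frac12|Y|^2$ in $C^2$, and the rescaled partner maps tend to the identity. This is uniform in $s$, $t_0$ and $\bar x$, as long as the frame is of one of the two kinds.

Fix $\eta$ much smaller than the $\e$ of Lemma \ref{lem:improve}. Choose $r_1$ with $r_1^\a\le\e\eta$ so that $\bar u$ is $\eta/2$-flat at scale $r_1$ in all these boundary frames, with partners of $\overline{B_2}$ lying in $B_3$. Let $\mathcal N$ be a neighborhood of $\partial\O$ so thin that each of its points has $|X|\le1$ in the frames at its projection to $\{x_n=0\}$. Choose $r_2<r_1$ so that the same flatness holds in the interior frames at all points outside $\mathcal N$.

By (F2), for large $k$ the function $u_k$ is $\eta$-flat in all these frames. Here $L,L^*$ are adjusted to $c_k$ by upper triangular factors tending to $I$.

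\emph{Step 2: all scales.} Fix $(x_0,t_0)$. If $x_0\notin\mathcal N$, iterate Lemma \ref{lem:improve} at $x_0$. The flatness decays geometrically, so the matrices stay close to their initial values, and one $\Lambda$ serves throughout.

If $x_0\in\mathcal N$, iterate at the projection of $x_0$ for as long as the coordinate $X_0$ of $x_0$ satisfies $|X_0|\le1$. For $x_0\in\partial\O$ this never stops. Otherwise there is a last such scale $r$, with flatness $\eta'$, and there $(X_0)_n\ge c_1$ for a constant $c_1>0$. Apply \eqref{change} with $Y_0=X_0$, $G=I$, $a_0=\frac12|X_0|^2$ and $\vartheta=c_1/8$. Together with \eqref{near}, this shows that $u_k$ is $C\eta'$-flat at scale $c_1r/8$ in an interior frame at $x_0$. Since $C\eta\le\e$, we may continue the iteration there.

In every case we obtain scales $r^{(j)}\to0$, with consecutive ratios bounded below, and frames in which $x_0$ has $|X_0|\le1$ and $u_k$ is $C(r^{(j)})^\a$-flat. From here on $C$ may depend on $r_1,r_2$, but not on $k,x_0,t_0$.

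\emph{Step 3: regularity.} Replace $b(\cdot,y_0)$ in the definition of $U$ by its second order Taylor polynomial. It follows that for every small $r$, on $(B_r(x_0)\cap\Ob)\times(t_0-r^2,t_0]$, the function $u_k$ is within $Cr^{2+\a}$ of a parabolic polynomial of degree two. Campanato's characterization of H\"older spaces gives the asserted bound.

At time $t_0$, the partners of $x_0$ form a set of diameter at most $Cr^{(j)}$ for each $j$. So there is a single partner $T(x_0)$. By \eqref{near} it has $|Y|<2$ in each frame, so its only partner is $x_0$. Hence $T$ is a continuous bijection $\Ob\to\Osb$. It satisfies $b_x(x,T)=\nabla u_k$ and is therefore $C^1$. The equation in (F3) now holds everywhere, so $\det DT\ne0$, and $u_k$ is classical.

\emph{Step 4: the initial time.} Let the $\theta_k$ be bounded in $C^\a$. By (F2) they converge uniformly to $\dot{\bar u}(0)$. When treating the point $x_0$, extend $u_k$ to $t<0$ by $u_k(x,0)+t\,\theta_k(x_0)$, and extend $\bar u$ in the same way. For $t<0$ the error term is $f=\theta_k(x)-\theta_k(x_0)$. It is $O(r^\a)$ on every cylinder of scale $r$ used above, because that cylinder lies within distance $Cr$ of $x_0$. Steps 1--3 now apply to all $t_0\in[0,t_2]$.
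\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove Theorem \ref{thm:weak}(iii). We claim that there are $\hat R,t_*,C$ such that, for costs within $\hat R$ of $c$ in $C^{2,\a}$, every weak solution $u$ is classical on $[t_*,\infty)$ and satisfies
\begin{equation}\label{unif}
\|u-u^\infty\|_{C^{2+\a,1+\a/2}(\Ob\times[t,t+1])}\le C\qquad(t\ge t_*).
\end{equation}
Here $u^\infty$ is the limit of $u$. We claim also that the same bound holds for $u^\infty$ minus its mean.

If not, there are costs $c_k\to c$, times $t_k\to\infty$ and weak solutions $u_k$ for which this fails on $[t_k,t_k+1]$ with $C=k$. Normalize their limits to have mean zero. By (F1) and (F2) these limits converge uniformly to the Kantorovich potential for $c$, which is a stationary classical solution. The constants in Theorem \ref{thm:weak}(ii) are uniform in $k$, so $u_k(\cdot,t_k-1+\cdot)$ converges uniformly on $\Ob\times[0,2]$ to the same function. Proposition \ref{prop:open}, applied to these solutions and to their stationary limits, gives a contradiction.

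In particular $|\dot u|\le C$ for $t\ge t_*$. By Proposition \ref{prop:exist}, the solution from an arbitrary $c$-convex datum is then a weak solution on $[t_*,\infty)$. So the claim holds for it too, with $2t_*$ in place of $t_*$. Applying the claim to the stationary solution shows that $u^\infty$ is admissible. Interpolation between \eqref{unif} and Theorem \ref{thm:weak}(ii) gives exponential convergence in $C^2$.

This proves Theorem \ref{thm:weak}(iii). By Theorem \ref{thm:known}, it also proves Theorem \ref{thm:main}(i).

Suppose now that Theorem \ref{thm:main}(ii) fails for some $M$. Then there are costs $c_k\to c_0$ in $C^{2,\a}$, and data $u_{0,k}$ as in the statement, whose solutions $u_k$ are not classical on $[0,t_*+1]$. The maps $T_{u_{0,k}}$ are uniformly Lipschitz, so by (F3) the velocities of $u_{0,k}$ are bounded in $C^\a$.

Along a subsequence, $u_{0,k}$ converges in $C^2$ to some $\bar u_0\in C^{2,\a}(\Ob)$, which is $c_0$-admissible by Lemma \ref{lem:adm}. By Proposition \ref{prop:exist}, a further subsequence of $u_k$ converges uniformly on $[0,t_*+1]$ to a weak solution for $c_0$ with datum $\bar u_0$. By Proposition \ref{prop:comp}, this is the classical solution of Theorem \ref{thm:known}. Proposition \ref{prop:open} with $t_1=0$ gives a contradiction. \qed

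\section{Formation of Singularities}\label{sec:sing}

We prove Theorem \ref{thm:sharp}(i), under its hypotheses. The ``if'' assertion is Theorem \ref{thm:known}. We extend $c$ smoothly to a neighborhood of $\Ob\times\Osb$ on which \eqref{twist} persists.

We first need admissible functions whose graphs reach the set where \eqref{A3} fails. A related boundary layer construction appears in \cite{TW}.

\begin{Lemma}\label{lem:reach}
The graphs of the maps $T_\phi$, for smooth admissible $\phi$, have dense union in $\O\times\Os$.
\end{Lemma}

\begin{proof}
Fix $y_0\in\Os$ and put
\[
\phi_1=b(\cdot,y_0)+\tfrac\e2|b_y(\cdot,y_0)|^2 .
\]
Differentiating the identity $b_{xx}=A(x,b_x)$ in $y$ gives $W_{\phi_1}=\e\,b_{xy}b_{xy}^T+O(\e^2)$. Fix $\e$ small. Then $W_{\phi_1}>0$, and the map $T$ defined by $b_x(x,T)=\nabla\phi_1$ takes its values within $C\e$ of $y_0$.

Let $K_x=b_x(x,\Osb)$. For $x\in\partial\O$ and $q$ interior to $K_x$, let $\ell(x,q)>0$ be the number with $q+\ell\nu\in\partial K_x$. By convexity this ray is transversal to $\partial K_x$, so $\ell$ is smooth. Extend $\ell(x,\nabla\phi_1)$ to a function $\gamma_0\in C^\infty(\Ob)$. For small $\kappa>0$, extend
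\[
m_\kappa=\kappa^{-1}\big(\ell(x,\nabla\phi_1+\kappa\nabla\gamma_0)-\gamma_0\big)
\]
smoothly from $\partial\O$ to $\Ob$, with $C^2$ norm bounded independently of $\kappa$. Set
\[
\gamma=\gamma_0+d\,m_\kappa,\qquad\phi=\phi_1+\kappa\gamma e^{d/\kappa}.
\]
On $\partial\O$ we have $\nabla\phi=q+\ell(x,q)\nu\in\partial K_x$, where $q=\nabla\phi_1+\kappa\nabla\gamma_0$.

On $\{d\le-\sqrt\kappa\}$, the difference $\phi-\phi_1$ tends to zero in $C^2$ as $\kappa\to0$. On $\{d>-\sqrt\kappa\}$, $\gamma$ is bounded below, and the segment from $\nabla\phi_1$ to $\nabla\phi$ lies within $C\sqrt\kappa$ of $K_x$. Let $\bar A_k$ be the average of $D_{p_k}A$ over this segment. Then
\begin{multline*}
W_\phi-W_{\phi_1}=\gamma e^{d/\kappa}\Big[\kappa^{-1}\nabla d\otimes\nabla d+D^2d-d_k\bar A_k\\
+\nabla\log\gamma\otimes\nabla d+\nabla d\otimes\nabla\log\gamma+O(\kappa)\Big].
\end{multline*}
The terms after the first are bounded, and by \eqref{conv} their sum is at least $\delta_0/2$ on $\nabla d^\perp$. So the bracket is positive definite for small $\kappa$, and $W_\phi>0$ on $\Ob$.

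The map $T$ associated with $\phi$ is thus open on $\O$. It takes values in a thin neighborhood of $\Osb$, and it sends $\partial\O$ into $\partial\Os$. The distance from $T$ to $\Osb$ cannot have a positive interior maximum, so $T(\Ob)\subset\Osb$. By Lemma \ref{lem:adm}, $\phi$ is admissible. At any given $x\in\O$, the point $T(x)$ is within $2C\e$ of $y_0$ once $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
\emph{Step 1: normalization.} Failure of \eqref{A3} is an open condition. By Lemma \ref{lem:reach}, it occurs at an interior point $(x_0,y_0)$ of the graph of $T_\phi$, for some smooth admissible $\phi$.

Use $b_y(\cdot,y_0)$ and $b_x(x_0,\cdot)$ as coordinates, up to affine maps, with $(x_0,y_0)$ at the origin. Subtract from $b$ functions of $x$ alone and of $y$ alone, and adjust the potentials accordingly. These operations preserve the flow and the MTW tensor. They bring the cost to the form $b=x\cdot y+E$, where $E$ vanishes to second order on $\{x=0\}$ and on $\{y=0\}$. In particular,
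\begin{equation}\label{E0}
\begin{gathered}
|E|\le C|x|^2|y|^2,\\
|b_{xx}|\le C|y|^2\le C|b_x|^2,\qquad|b_{yy}|\le C|x|^2\le C|b_y|^2 .
\end{gathered}
\end{equation}
After a linear change of variables, the failure of \eqref{A3} reads $\partial_{x_2}^2\partial_{y_1}^2E(0,0)<0$.

Write $x=(x_1,z)$ and $z=(x_2,x')$, and split other vectors in the same way, as in $y=(y_1,y_z)$. By Taylor's formula and Young's inequality, there is $a>0$ such that for small $x,y,p$,
\begin{align}
A(x,p)\xi\cdot\xi&\le-ap_1^2\xi_2^2+Cp_1^2(\xi_1^2+|\xi'|^2)+C|p_z|^2|\xi|^2,\label{E1}\\
E(x,y)&\le-ay_1^2x_2^2+Cy_1^2(x_1^2+|x'|^2)+C|y_z|^2|x|^2 .\label{E2}
\end{align}

We may assume $\phi(0)=0$. Then $\nabla\phi(0)=0$, $D^2\phi(0)>0$, and $\phi>0$ away from $0$. Let $\chi_0$ be a logarithmic cutoff: it equals $1$ near $0$, has small support, and $|x||\nabla\chi_0|+|x|^2|D^2\chi_0|$ is small. By Lemma \ref{lem:adm}, the function $\phi+\chi_0(\frac12|x|^2-\phi)$ is admissible. So we may assume that $\phi=\frac12|x|^2$ on $B_{10R}$ and that \eqref{E1} and \eqref{E2} hold there, with $R$ small.

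\emph{Step 2: the initial datum.} Fix the following smooth functions.
\begin{itemize}
\item A function $k$ on $\R$, supported in $[-3,3]$, such that $\frac12s^2+k(s)$ vanishes on $[-1,1]$ and has positive second derivative elsewhere.
\item A cutoff $0\le\zeta\le1$, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$.
\item Radial cutoffs $0\le\chi\le1$, supported in $B_2$ and equal to $1$ on $B_1$.
\item $F(Z)=|Z|^2\chi(Z)$ and $G(Z)=k(Z_2)\chi(Z'/l)$, for $Z=(Z_2,Z')\in\R^{n-1}$.
\end{itemize}
If $n=2$, the variables $x',Z'$ and the last cutoff are absent. Since $|\nabla\chi|^2\le C(1-\chi)$, we can fix $l\ge1$ so large that
\begin{equation}\label{G}
(I+D^2G)\xi_z\cdot\xi_z\ge\tfrac12|\xi'|^2 .
\end{equation}

We choose $\mu$ and then $r$ small, and finally let $\tau\to0$. Constants in terms written $O(\cdot)$ may depend on $\mu$ and $r$. Put
\begin{multline*}
\Phi(s,z)=\tfrac12s^2-\tfrac12|z|^2+(1-\tau^3)r^2k(s/r)\chi(z/R)\\
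+\tau^2\zeta(s/r)\big[\mu s^2F(z/\tau)-(1-\tau)G(z/\tau)\big].
\end{multline*}
The first line has second $s$-derivative at least $\tau^3$, and bounded below independently of $\tau$ for $|s|\ge2r$. The second line has second $s$-derivative nonnegative for $|s|\le2r$, and $O(\tau^2)$ everywhere. So $0<\Phi_{ss}\le C_0$, with $C_0$ depending only on $k$.

Define
\[
u_0(x)=\max_s\big(x_1s-\Phi(s,z)\big)\quad\text{in }B_{10R},\qquad u_0=\phi\quad\text{elsewhere}.
\]
This function is smooth, and it differs from $\phi$ only where $|x_1|\le3r$ and $|z|\le2R$. At $x=(\Phi_s,z)$ we have $\nabla u_0=(s,-\Phi_z)$ and
\[
D^2u_0\,\xi\cdot\xi=\frac{(\xi_1-\Phi_{sz}\cdot\xi_z)^2}{\Phi_{ss}}-\Phi_{zz}\xi_z\cdot\xi_z .
\]

We check that $W_{u_0}>0$ in the modified region. Off the support of the $\tau^2$ term, $|\Phi_{sz}|+|\Phi_{zz}+I|\le Cr/R$. There $D^2u_0$ is bounded below by a fixed constant, while $|A|\le CR^2$. On that support, $|s|\le3r$ and $z,\Phi_z,\Phi_{sz}$ are $O(\tau)$. By \eqref{E1} and \eqref{G},
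\begin{multline*}
W_{u_0}\xi\cdot\xi\ge\frac{\xi_1^2}{2C_0}+(\tau+as^2)\xi_2^2+\frac12|\xi'|^2\\
-C\mu s^2|\xi_z|^2-Cs^2(\xi_1^2+|\xi'|^2)-O(\tau^2)|\xi|^2 .
\end{multline*}
This is positive for $\xi\neq0$ if $\mu,r,\tau$ are small. By Lemma \ref{lem:adm}, $u_0$ is admissible.

We need three bounds. First, for $|z|\le\tau$ and $|s|\le r$ we have $\Phi=(\frac12\tau^3+\mu|z|^2)s^2-\frac12|x'|^2-\frac\tau2x_2^2$. Hence
\begin{equation}\label{u0}
u_0=\frac{x_1^2}{2\tau^3+4\mu|z|^2}+\frac{|x'|^2}2+\frac{\tau x_2^2}2\qquad\text{if }|z|\le\tau,\ |x_1|\le2r\mu|z|^2 .
\end{equation}
Second, \eqref{G} implies $\frac12|Z|^2+G\ge\frac14|Z'|^2$. Taking $s=\pm r$ in the definition of $u_0$ gives
\begin{equation}\label{low}
u_0\ge r|x_1|+\tfrac14|x'|^2-\mu r^2|z|^2-\tau^3\qquad\text{in }B_R .
\end{equation}
Third, let $r/4\le|y_1|\le r/2$ and $|y_z|\le\tau$. Outside $B_R$ we have $b(x,y)-u_0(x)\le Cr-\phi(x)<0$, for $r$ small. Inside $B_R$, if $\mu\le a/32$ and $r$ is small, \eqref{E2} and \eqref{low} give
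\[
b(x,y)-u_0(x)\le\tau^3+z\cdot y_z-\tfrac{ar^2}{32}|z|^2+C|y_z|^2 .
\]
From now on $\mu$ and $r$ are fixed, and constants may depend on them but not on $\tau$. We have shown
\begin{equation}\label{v0}
u_0^c(y)\le\tau^3+C_1|y_z|^2\qquad\text{if }r/4\le|y_1|\le r/2,\ |y_z|\le\tau .
\end{equation}

\emph{Step 3: upper bounds at four points.} Let $u$ be the weak solution with datum $u_0$. Since $\int e^{\dot u}\rho=1$, Jensen's inequality bounds the $\rho$-average of $\dot u$ over $\O\cap B_{\tau^3}(x)$ by $C\log(1/\tau)$. The same holds for $v$, and upper bounds for $v$ are lower bounds for $u$. Using the uniform spatial Lipschitz bound, we get
\begin{equation}\label{mod}
|u(t)-u_0|,\ |v(t)-u_0^c|\le\omega:=C\tau^3\log(1/\tau)\qquad(0\le t\le\tau^3).
\end{equation}

We use the following barrier argument. Let $\mathcal B\subset\O$ be a compact cylinder, $\psi$ a smooth function, and $N$ a positive diagonal matrix with $|\log\det N|\le C\log(1/\tau)$. Assume
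\[
D^2\psi+|\nabla\psi|^2I\le CN\ \text{ in }\mathcal B,\qquad u_0\le\psi\ \text{ in }\mathcal B,\qquad u_0\le\psi-\tau^{11/4}\ \text{ on }\partial\mathcal B .
\]
We claim that for a large constant $C_2$ and small $\tau$,
\begin{equation}\label{barrier}
u(\tau^3)\le\psi+\tau^3(\log\det N+C_2)\quad\text{in }\mathcal B .
\end{equation}
Otherwise $u-\psi-t(\log\det N+C_2)$ has a positive maximum on $\mathcal B\times[0,\tau^3]$. By \eqref{mod} it is attained at a positive time and an interior point of $\mathcal B$. There the semiconvex function $u$ is differentiable in $x$, with $\nabla u=\nabla\psi$, so the partner is unique. Partners of nearby points at nearby times are close to it, so \eqref{E0} gives $-b_{xx}(x,T)\le CN$ nearby. By (F3), the inequality
\[
\log\det W\le\tr(N^{-1}W)+\log\det N,
\]
and semiconvexity, we have $\dot u\le\tr(N^{-1}D^2u)+\log\det N+C$ nearby, in the sense of distributions. By mollification this constant coefficient inequality also holds in the viscosity sense. At the maximum point it gives $C_2\le\tr(N^{-1}D^2\psi)+C$, which is false for large $C_2$. This proves \eqref{barrier}, and the same argument applies to $v$.

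Let $x_\pm=(0,z_\pm)=\pm\frac\tau2e_2$ and $y_\pm=\pm\frac{3r}8e_1$. For $u$, take $\mathcal B=\{|x_1|\le\tau^{9/4},\ |z-z_\pm|\le\tau/4\}$ and
\begin{gather*}
\psi=\tau^3+(1+4/\mu)\tau^{-2}x_1^2+\tfrac12|x'|^2+\tau^{1/2}|z-z_\pm|^2,\\
N=\diag(\tau^{-2},\tau^{1/2},1,\dots,1).
\end{gather*}
The hypotheses hold by \eqref{u0}, since $|\nabla\psi|\le C\tau^{1/4}$ and $\psi-u_0\ge\tau^{5/2}/16$ on $\partial\mathcal B$.

For $v$, take $\mathcal B=\{|y_1\mp\frac{3r}8|\le\frac r8,\ |y_z|\le\tau\}$ and
\[
\psi=\tau^3+(C_1+1)|y_z|^2+\tau^2\big(y_1\mp\tfrac{3r}8\big)^2,\qquad N=\diag(\tau^2,1,\dots,1).
\]
The hypotheses hold by \eqref{v0}.

The two values of $\log\det N$ are $\frac32\log(1/\tau)$ and $-2\log(1/\tau)$. So at time $\tau^3$,
\begin{equation}\label{four}
\Sigma:=u(x_+)+u(x_-)+v(y_+)+v(y_-)\le-\tau^3\log(1/\tau)+C\tau^3 .
\end{equation}

\emph{Step 4: the singularity.} All functions are now evaluated at time $\tau^3$. Let $\hat x$ minimize $u$ on the segment $\{z=0,\ |x_1|\le R\}$. By \eqref{u0}, \eqref{low} and \eqref{mod}, $|\hat x|+|u(\hat x)|\le C\omega$.

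Suppose $u$ is differentiable at $\hat x$, with gradient $p$ and partner $\hat y$. Then $p_1=0$. For $|z|=\sqrt\omega\le\tau$, semiconvexity, \eqref{u0} and \eqref{mod} give
\[
p_z\cdot z\le u(\hat x_1,z)-u(\hat x)+C|z|^2\le C\omega .
\]
Hence $|\hat y|\le C|p|\le C\sqrt\omega$. Now add the four inequalities
\[
u(x_\pm)\ge u(\hat x)+b(x_\pm,\hat y)-b(\hat x,\hat y),\qquad v(y_\pm)\ge b(\hat x,y_\pm)-u(\hat x).
\]
Since $x_++x_-=0$ and $y_++y_-=0$, \eqref{E0} yields
\[
\Sigma\ge-C\big(\tau^2|\hat y|^2+|\hat x||\hat y|+|\hat x|^2\big)\ge-\tau^4
\]
for small $\tau$. This contradicts \eqref{four}, so $u(\cdot,\tau^3)$ is not differentiable at $\hat x$. By Proposition \ref{prop:comp}, there is no classical solution on $[0,\tau^3]$ with datum $u_0$.
\end{proof}

\appendix

\section{A perturbation that is small in $C^2$}\label{app}

We prove Theorem \ref{thm:sharp}(ii). A partial Legendre transform reduces the problem to the failure of the Calder\'on--Zygmund estimate in $L^\infty$. We write $(s,z)$ for points of $\R^2$.

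\begin{Lemma}
For each $\eta\in(0,1)$ there is $k\in C_c^\infty(B_{1/2})$ with $\|\Delta k\|_{C^2}\le C\eta$, such that $P:=1+k_{sszz}$ is nonnegative and vanishes near the origin.
\end{Lemma}

\begin{proof}
The polynomial $h=(s^4-6s^2z^2+z^4)/24$ is harmonic, and $h_{sszz}=-1$. Let $0\le\chi\le1$ be a logarithmic cutoff, supported in $B_{1/2}$ and equal to $1$ near $0$, with $|(s,z)|^j|D^j\chi|\le\delta$ for $1\le j\le4$. For $k_0=(1-\eta)\chi h$ we have $\|\Delta k_0\|_{C^2}\le C\delta$ and
\[
1+(k_0)_{sszz}\ge1-(1-\eta)\chi-C\delta>0
\]
if $\delta$ is small compared with $\eta$. Near the origin, $1+(k_0)_{sszz}=\eta$.

Fix $g\in C_c^\infty(\R)$ with $|g''|\le1$ and $g''=1$ near $0$. Put $k=k_0-\eta\,l^4g(s/l)g(z/l)$, with $l$ so small that the new term is supported where $\chi=1$. This term has $C^4$ norm at most $C\eta$. Where $\chi=1$ we have $P=\eta\,(1-g''(s/l)g''(z/l))$, which is nonnegative and vanishes near the origin.
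\end{proof}

Let $b(x,y)=x\cdot y-(\Delta k)(y_1,x_2)$. This smooth cost is within $C\eta$ of $x\cdot y$ in $C^2$, so it satisfies \eqref{twist} for small $\eta$. Put
\[
\Phi=\tfrac12(s^2-z^2)+k_{zz},\qquad\Psi=\Phi-\Delta k .
\]
Then $\Phi_{ss}=-\Psi_{zz}=P\ge0$. Define
\[
u(x)=\max_s\big(x_1s-\Phi(s,x_2)\big),\qquad v(y)=\max_z\big(zy_2+\Psi(y_1,z)\big).
\]
Taking $s=y_1$ and $z=x_2$ shows that $u(x)+v(y)\ge b(x,y)$. Since $\Phi$ is convex in $s$ and $\Psi$ is concave in $z$, equality holds at
\[
x=(s+k_{szz},\,z),\qquad y=(s,\,z+k_{ssz}).
\]

Each of these two maps of $(s,z)$ is the identity outside $B_{1/2}$, fixes one variable, and is nondecreasing in the other with derivative $P$. So each maps $\overline{B_1}$ onto itself and pushes $P\,ds\,dz$ forward to Lebesgue measure. Hence $u$ is the Kantorovich potential for the uniform densities on $B_1$.

Near $(s,z)=0$ the point $x$ does not depend on $s$, because $P=0$ there. Such a point has a whole segment of partners, so $u$ is not differentiable at it. By Theorem \ref{thm:weak}(ii), every solution of the flow converges uniformly to $u$ plus a constant. Thus none converges in $C^1$. \qed

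\end{document}
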